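\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\logit}{logit}

\title{Faster Persuasion Through Simulation, and Beyond Binary Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender may simulate a privately informed receiver $K$ times before committing to a messaging policy. For two actions, $W$ states and $T$ types, Harris, Immorlica, Lucier and Slivkins give additive error $O(\eps)$, with time $O(W+T+\eps^{-7})$ for the querying policy and $O(\eps^{-5})$ for the messaging policy. We obtain a multiplicative $(1-\eps)$-approximation with times $O(W+T)+\tO(\eps^{-3.5})$ and $\tO(\eps^{-2})$. The second exponent is optimal. We assume that states and types are affiliated, and show that the increasing-differences condition used earlier admits no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. We then allow any number of ordered actions and give an additive approximation scheme whose running time has exponent $O(\eps^{-1}\log(1/\eps))$. Under the Exponential Time Hypothesis, this exponent is optimal up to logarithmic factors, even with one query.
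\end{abstract}

\section{Introduction}

In Bayesian persuasion \cite{KG}, a sender chooses what to disclose about a state of the world in order to influence a receiver. The best disclosure depends on the receiver's beliefs and preferences, which the sender often knows only in distribution. She can narrow this uncertainty by trying out messages on a focus group or on a predictive model.

Harris, Immorlica, Lucier and Slivkins \cite{HILS} model such trials as queries to a simulation oracle. They consider two actions, $W$ ordered states and $T$ ordered types. Their main theorem computes a querying policy in time $O(W+T+\eps^{-7})$ and a messaging policy in time $O(\eps^{-5})$, with utility $\OPT-O(\eps)$. They also give an exact algorithm with running time $O(T^{4.5}W^{2.5})$, and they ask for approximation algorithms with three or more actions.

\xhdr{Our model and results.}
We keep their game. Below, $\tO$ hides polylogarithmic factors in $1/\eps$ and in the range of the input numbers.
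\begin{enumerate}
\item \emph{Two actions} (Theorem~\ref{thm:main}). For every query budget we achieve $(1-\eps)\OPT$. The querying policy takes time $O(W+T)+\tO(\eps^{-3.5})$, and the messaging policy takes $\tO(\eps^{-2})$. The algorithm reads only $O(W+T)+\tO(\eps^{-2})$ input entries.
\item \emph{A lower bound} (Theorem~\ref{thm:probe}). Every algorithm must read $\Omega(\eps^{-2})$ entries, even with no queries, and some dependence on the range of the numbers is unavoidable.
\item \emph{Any number of ordered actions} (Theorems~\ref{thm:ptas} and~\ref{thm:eth}). With $A$ actions, additive error $\eps$ is achievable in time $(AT)^{O(\eps^{-1}\log(1/\eps))}$ times a polynomial, and the exact optimum is computable in polynomial time for each fixed $A$. Under the Exponential Time Hypothesis (ETH), the exponent $1/\eps$ is necessary up to logarithmic factors.
\end{enumerate}
We do not determine the best exponent for the querying policy with two actions. It lies between $2$ and $3.5$.

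One hypothesis differs from \cite{HILS}. Their algorithm needs higher types to accept every message that lower types accept, and they derive this from an increasing-differences condition on the prior. The implication is false, and under that condition alone no fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{prop:np}). We use the standard condition of affiliation instead. For full-support priors, the two conditions agree when there are two states, and both hold when state and type are independent.

Our main tool for two actions is a change of measure under which the sender's payoff from any fixed policy increases with the type. It gives a multiplicative rounding of states and types. It also makes the value of an interval of types convex in its upper endpoint, so that most intervals need no linear program of their own. For many actions, the key step is to show that $O(\eps^{-1}\log(1/\eps))$ messaging policies serve all types almost optimally, however strongly types and states are correlated.

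\subsection{Additional Related Work}

\xhdr{Privately informed receivers.}
Kolotilin et al.\ \cite{KMZL} study linear utilities, and Guo and Shmaya \cite{GS} study types affiliated with the state. Neither paper has queries. Without an order on types, approximating the sender's optimum is NP-hard \cite{CCMG}. Vurankaya and Topcu \cite{VT} study a sender who learns about a privately informed receiver through repeated play.

\xhdr{Techniques.}
Rounding by quantiles, dynamic programming over intervals of types, and binary search over the resulting thresholds all come from \cite{HILS}. We solve linear programs with the algorithm of Jiang, Kapralov, Li and Sidford \cite{JKLS}. Lemma~\ref{lem:sandwich} is a multiplicative version of the sandwich method for convex functions \cite{BHR}. The independent-set gadget in Proposition~\ref{prop:np} follows Dughmi and Xu \cite{DX}, and Theorem~\ref{thm:eth} starts from a theorem of Bafna, Karthik and Minzer \cite{BKM}.

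\section{Setting and Background}

A state $\omega\in[W]$ and a type $s\in[T]$ are drawn from a known prior $f$. The receiver knows $s$. He gets $u(\omega,s)$ if he \emph{accepts} and $0$ otherwise, and he accepts when indifferent. The sender gets $1$ if he accepts and $0$ otherwise.

\begin{assumption}\label{as:u}
The utility $u$ is nondecreasing in both arguments.
\end{assumption}
\begin{assumption}[Affiliation]\label{as:f}
The prior is positive, and for $s\le s'$ the ratio $f(\omega,s')/f(\omega,s)$ is nondecreasing in $\omega$.
\end{assumption}

We identify a \emph{message} with the vector $x\in[0,1]^W$ of the probabilities with which it is sent in each state. Type $s$ accepts $x$ if $\sum_\omega x(\omega)f(\omega,s)u(\omega,s)\ge0$. A \emph{messaging policy} is a finite list of messages that sum to the all-ones vector. If we specify messages with a smaller sum, the remainder forms a \emph{null message}.

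\xhdr{Querying the Oracle.}
A query is a nonzero message, and the oracle reports the realized type's response to it. The sender makes at most $K$ adaptive queries and commits to a messaging policy. She then sees $\omega$ and sends a message. We write $\OPT$ for her largest expected utility.

\xhdr{Notation.}
We have random access to the tables $f$ and $u$, and we count arithmetic operations. All nonzero values of $f$ and $|u|$ lie in $[1/U,U]$, so $WT\le U$. The notation $\tO$ hides powers of $\log(U/\eps)$.

\xhdr{Discussion.}
In place of Assumption~\ref{as:f}, \cite{HILS} require \emph{increasing differences}: $\Pr[\omega\mid s']-\Pr[\omega\mid s]$ is nondecreasing in $\omega$ for $s<s'$. The beliefs $(0.5,0.01,0.49)$ and $(0.4,0.05,0.55)$ satisfy this condition. Yet with $u=(-1,-1,1)$, the lower type accepts $x=(0,1,1/40)$ and the higher type rejects it. The following result, proved in Appendix~\ref{app}, shows that a different algorithm would not help.

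\begin{proposition}\label{prop:np}
Under Assumption~\ref{as:u} and increasing differences, no algorithm achieves $\OPT-\eps$ in time polynomial in the input size and $1/\eps$, unless $\mathrm{P}=\mathrm{NP}$. This holds even for $K=0$.
\end{proposition}

\subsection{Preliminaries}

Affiliation restores monotonicity, by a standard argument.

\begin{lemma}\label{lem:mono}
If type $s$ accepts $x$, so does every type $s'>s$.
\end{lemma}
\begin{proof}
Both $h(\omega)=f(\omega,s')/f(\omega,s)$ and $u(\omega,s)$ are nondecreasing in $\omega$. So some $c>0$ satisfies $(h(\omega)-c)u(\omega,s)\ge0$ for all $\omega$. Then $f(\omega,s')u(\omega,s')\ge f(\omega,s')u(\omega,s)\ge c\,f(\omega,s)u(\omega,s)$.
\end{proof}

\xhdr{A Change of Measure.}
Let $\nu$ and $\mu$ be the probability vectors proportional to $f(\cdot,1)$ and $f(1,\cdot)$, and write
\[
f(\omega,s)=\nu(\omega)\,\mu(s)\,\kappa(\omega,s).
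\]
The table $\kappa$ is affiliated, and its first row and first column are constant. Hence \emph{$\kappa$ is nondecreasing in both arguments}. Also $\nu,\mu\ge1/U$ and $1/U\le\kappa\le U^2$. For a policy $\sigma$, put
\[
p_\sigma(s)=\sum_{x\in\sigma\text{ accepted by }s}\ \sum_\omega x(\omega)\nu(\omega)\kappa(\omega,s).
\]
Type $s$ contributes $\mu(s)p_\sigma(s)$ to the sender's utility. By Lemma~\ref{lem:mono}, $p_\sigma$ is nondecreasing.

An \emph{instance} is a tuple $(\nu,\mu,\kappa,u)$ in which $\nu,\mu$ are positive probability vectors, $\kappa$ is positive and affiliated with constant first row and column, and $u$ satisfies Assumption~\ref{as:u}. We do not require $\nu\mu\kappa$ to sum to one. The given instance is called $I$.

A \emph{plan} divides the types into at most $2^K$ intervals, called \emph{cells}, and gives each cell a policy. Its value is $\sum_s\mu(s)p_{\sigma(s)}(s)$, where $\sigma(s)$ is the policy of the cell containing $s$. Let $P(I)$ be the best value of a plan. Every query is a threshold test by Lemma~\ref{lem:mono}, so $\OPT\le P(I)$.

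\section{Equilibrium Computation}

We round the states to get an instance $I'$, and then round the types to get an instance $I''$ with $\tO(1/\eps)$ states and types. We find a good plan for $I''$ and convert it back. We begin with the problem of a single cell.

\subsection{Optimal Messaging Policy}

Let $V(a,b)=\max_\sigma\sum_{i=a}^b\mu(i)p_\sigma(i)$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.2]{JKLS}}]\label{thm:lp}
Consider a feasible linear program with $M$ variables, each restricted to an interval, and $N$ equations, where each variable occurs in at most two equations. Let $\Gamma$ bound the magnitudes of all data, the inverse magnitudes of the nonzero matrix entries, and the ratios of the interval lengths. A randomized algorithm running in time $(M+N^{1.5})\operatorname{polylog}(MN\Gamma/\delta)$ finds, with high probability, a point in the intervals that violates each equation by at most $\delta$ and whose objective is at most $\delta$ worse than the optimum.
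\end{theorem}

\begin{proposition}\label{prop:cell}
Take an instance with $m$ states and $n$ types whose nonzero parameters have magnitudes in $[\xi,1/\xi]$. In time $(mn+(m+n)^{1.5})\operatorname{polylog}(mn/(\xi\delta))$ we can find, with high probability, a policy $\sigma$ of value at least $V(a,b)-\delta$ on $[a,b]$, together with all the values $p_\sigma(i)$.
\end{proposition}
\begin{proof}
Merge messages that have the same lowest accepting type $j\in[a,b]$. By Lemma~\ref{lem:mono}, $V(a,b)$ is the maximum of
\[
\sum_{j,k}x_j(k)\,\nu(k)\sum_{i=j}^b\mu(i)\kappa(k,i)
\]
over $x\ge0$, subject to
\[
\sum_jx_j(k)\le1\ \text{ for each state }k,\qquad
\sum_kx_j(k)\nu(k)\kappa(k,j)u(k,j)\ge0\ \text{ for each }j.
\]
Prefix sums give the coefficients in time $O(mn)$. Each variable occurs in at most two constraints. Add bounded slack variables and apply Theorem~\ref{thm:lp} with accuracy $\delta'$.

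To restore exact feasibility, divide $x$ by $1+\delta'$. Then, for each $j$, lower the entries of $x_j$ that have negative coefficients until type $j$ accepts. This removes at most $\delta'\xi^{-3}$ from $x_j$. The total loss is $O(n\delta'\xi^{-4})$, which is at most $\delta$ for a suitable $\delta'$. Logarithmically many repetitions make failure unlikely.

Finally, find the lowest accepting type of each message by binary search. Prefix sums over the messages then give all the $p_\sigma(i)$.
\end{proof}

\subsection{$(1-\eps)$-Optimal Querying Policy}

Assume $\eps\le1/100$ and put $r=1-\eps$. Lay the states out on $(0,1]$, giving state $\omega$ the interval $(\nu(>\omega),\,\nu(\ge\omega)]$. Let $\omega(z)$ be the state at point $z$; high states are near $0$. Let $m$ be the least integer with $r^{m-1}\le\nu(W)$, so that $m=\tO(1/\eps)$. Define buckets and representatives by
\[
B_k=(r^k,r^{k-1}]\ \ (k<m),\qquad B_m=(0,r^{m-1}],\qquad \omega_k=\omega(r^{k-1}).
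\]
Then $\omega_1=1$ and $\omega_m=W$. With $k^+=\min(k+1,m)$, we have
\begin{equation}\label{eq:shift}
\omega_k\le\omega(z)\le\omega_{k^+}\ \text{ for }z\in B_k,\qquad
r\sum_{k:\,k^+=l}|B_k|\le|B_l|\ \text{ for every }l.
\end{equation}
Apply the same construction to $\mu$. It gives a type $s(z)$ at each point, buckets $C_1,\dots,C_n$ and representatives $t_1,\dots,t_n$, with $n=\tO(1/\eps)$. These satisfy the analogue of \eqref{eq:shift}.

The instance $I'$ keeps the original types and has states $k\in[m]$. State $k$ has weight $|B_k|$ and takes its values of $\kappa$ and $u$ from $\omega_k$. The instance $I''$ further replaces the types by $i\in[n]$, with weight $|C_i|$ and the values of $t_i$. All buckets and representatives are computed in time $O(W+T)+\tO(1/\eps)$.

\xhdr{Rounding the States.}

\begin{lemma}\label{lem:states}
We have $P(I')\ge rP(I)$. Moreover, any querying and messaging policies for $I'$ can be carried out in $I$ with at least the same value.
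\end{lemma}
\begin{proof}
Say that message $x$ puts \emph{mass} $\nu(\omega)x(\omega)$ on state $\omega$. Let $\theta$ be its lowest accepting type; messages that nobody accepts can be discarded. To \emph{lift} mass from $\omega$ to $\omega'\ge\omega$, move it there and multiply it by $\kappa(\omega,\theta)/\kappa(\omega',\theta)\le1$. Type $\theta$ gives the lifted mass the same weight as before, and $u(\omega',\theta)\ge u(\omega,\theta)$. So $\theta$ still accepts, as does every $s\ge\theta$. For these types, affiliation gives
\[
\kappa(\omega',s)\,\frac{\kappa(\omega,\theta)}{\kappa(\omega',\theta)}\ge\kappa(\omega,s).
\]
Thus lifting does not decrease any $p_\sigma(s)$.

Given a policy for $I$, scale every message by $r$. Lift its mass at each $z\in B_k$ from $\omega(z)$ to $\omega_{k^+}$, and place it on state $k^+$ of $I'$. By \eqref{eq:shift}, state $l$ receives total mass at most $|B_l|$. We obtain a policy for $I'$ that keeps an $r$ fraction of every $p_\sigma(s)$. This proves the inequality.

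Given a policy for $I'$, spread each message's mass on state $k$ uniformly over $B_k$, and lift it from $\omega_k$ to $\omega(z)$. Concretely, in state $\omega$ the sender draws $z$ from the interval of $\omega$, finds its bucket $k$, and draws a message as in state $k$ of $I'$. She sends it with probability $\kappa(\omega_k,\theta)/\kappa(\omega,\theta)$, and otherwise sends the null message.

Finally, a query $x'$ for $I'$ gets the same answer from every type as the query $x(\omega)\propto\sum_{k:\,\omega_k=\omega}|B_k|x'(k)/\nu(\omega)$ for $I$.
\end{proof}

\xhdr{Rounding the Types.}
The conversion from $I''$ needs some care, because a cell boundary may fall between types that no query separates.

\begin{lemma}\label{lem:types}
We have $P(I'')\ge rP(I')$. Moreover, a plan for $I''$ can be converted, in time $\tO(\eps^{-2})$ per cell boundary, into querying and messaging policies for $I'$ that use at most $K$ queries and have at least the same value.
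\end{lemma}
\begin{proof}
Take a plan for $I'$. For each $l$, consider the points of $\bigcup_{i:\,i^+=l}C_i$. Choose one that maximizes $p_{\sigma(s(z))}(s(z))$, call the maximum $M_l$, and put $l$ in that point's cell. If $n>1$, put $1$ in the same cell as $2$. The chosen points are ordered, so this is a plan for $I''$. The chosen type is at most $t_l$ and $p_\sigma$ is nondecreasing, so type $l$ yields at least $|C_l|M_l$. The analogue of \eqref{eq:shift} now gives the inequality.

Next take a plan for $I''$, and assign each point of $C_i$ to the cell of $i$. Since $s(z)\ge t_i$ on $C_i$, the integral over $z$ of the resulting payoffs $p_\sigma(s(z))$ is at least the value of the plan. Call two types \emph{equivalent} if they accept the same messages in $I'$. By Lemma~\ref{lem:mono}, the classes are intervals. If the points of a class meet several cells, we move the whole class into one of those cells, without loss. There are three cases. Which case holds is determined by the set of accepted messages, so it is the same throughout a class.

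\emph{Case 1: $u(1,s)\ge0$.} The class accepts every message, so any cell will do.

\emph{Case 2: $u(1,s)<0<u(W,s)$.} Let $s<s'$ be in the class. Type $s$ accepts the message on the first and last states that makes $s'$ indifferent. As $\kappa(1,s)=\kappa(1,s')$, this means
\[
\kappa(W,s)\frac{u(W,s)}{|u(1,s)|}\ge\kappa(W,s')\frac{u(W,s')}{|u(1,s')|}.
\]
Assumption~\ref{as:u} then gives $\kappa(W,s)\ge\kappa(W,s')$. The ratio $\kappa(\cdot,s')/\kappa(\cdot,s)$ starts at $1$ and is nondecreasing, so it is identically $1$. Hence each $p_\sigma$ is constant on the class. Choose the best of the cells that it meets.

\emph{Case 3: $u(1,s)<0$ and $u(W,s)\le0$.} The lowest cell meeting the class contains only types with $u\le0$ in every state. These types accept only messages supported where $u=0$, so full revelation is optimal for each of them. Use full revelation in that cell, and move the class there.

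The cells are now intervals made of whole classes. So a query separates any two consecutive cells, and binary search finds the receiver's cell with at most $K$ queries.

For the running time, consider the cone of messages accepted by $s'$. Each extreme ray is supported on one state, or on two states with $s'$ indifferent. Checking these rays tests whether $s<s'$ are equivalent in time $O(m^2)$, and a failed test provides a separating query. The class at each boundary is found with $O(\log T)$ tests.
\end{proof}

\xhdr{Reducing the Number of Linear Programs.}
We now work in $I''$. Put $\xi=(\eps/U)^3$. All nonzero parameters have magnitudes in $[\xi,1/\xi]$. If $u(W,t_b)<0$, then $V(a,b)=0$. Otherwise full revelation shows that $V(a,b)\ge\xi$.

\begin{lemma}\label{lem:sandwich}
Fix $a$. With $\tO(\eps^{-1/2})$ calls to Proposition~\ref{prop:cell}, we can find for every $b\ge a$ a policy of value at least $(1-5\eps)V(a,b)$ on $[a,b]$.
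\end{lemma}
\begin{proof}
We only need the indices $b$ with $V(a,b)>0$, which form a range $[b_0,n]$. Put $\delta=\eps\xi^2/100$ and
\[
F_\sigma(b)=\sum_{i=a}^b|C_i|\,p_\sigma(i),\qquad y_{bc}=\sum_{i=b+1}^c|C_i|.
\]
For each $b$, let $\sigma_b$ be a $\delta$-optimal policy for $[a,b]$; only a few of these will be computed. Write $\phi_b=F_{\sigma_b}(b)$ and $q_b=p_{\sigma_b}(b)$. Both lie in $[\xi/2,1/\xi]$.

Since $p_\sigma$ is nondecreasing, for $b<c$ we have
\[
p_\sigma(b)\,y_{bc}\le F_\sigma(c)-F_\sigma(b)\le p_\sigma(c)\,y_{bc}.
\]
Applying this to $\sigma_b$ and to $\sigma_c$ gives
\begin{equation}\label{eq:slopes}
q_by_{bc}-\delta\le\phi_c-\phi_b\le q_cy_{bc}+\delta.
\end{equation}
As $y_{bc}\ge\xi$, it follows that $q_b\le(1+\eps)q_c$ and $\phi_b\le(1+\eps)\phi_c$.

Call a pair $(b,c)$ \emph{flat} if $\phi_c\le(1+\sqrt\eps)\phi_b$ and $q_c\le(1+\sqrt\eps)q_b$. Start with $(b_0,n)$. If a pair is neither flat nor adjacent, solve at its midpoint and recurse on both halves.

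The recursion has $O(\log n)$ levels. Consider the pairs at one level that fail the test on $\phi$. Across each of them $\phi$ grows by a factor above $1+\sqrt\eps$, and from one to the next it drops by a factor of at most $1+\eps$. So there are $O(\eps^{-1/2}\log(1/\xi))$ of them. The same holds for $q$, which bounds the number of calls.

Every unsolved index $d$ lies inside a flat pair $(b,c)$, and we use $\sigma_b$ for it. We have $q_d\le(1+\eps)q_c\le(1+2\sqrt\eps)q_b$. Also, \eqref{eq:slopes} gives $q_by_{bd}\le\phi_c-\phi_b+\delta\le2\sqrt\eps\,\phi_b$. Hence
\[
V(a,d)-F_{\sigma_b}(d)\le(\phi_b+q_dy_{bd}+2\delta)-(\phi_b+q_by_{bd})\le4\eps\phi_b+2\delta\le5\eps V(a,d).\qedhere
\]
\end{proof}

\xhdr{Putting It All Together.}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:u} and~\ref{as:f}, for every $K$ and $0<\eps<1$, a randomized algorithm computes a querying policy in time $O(W+T)+\tO(\eps^{-3.5})$, and then a messaging policy in time $\tO(\eps^{-2})$. With high probability, these policies give the sender expected utility at least $(1-\eps)\OPT$. The algorithm reads $O(W+T)+\tO(\eps^{-2})$ input entries. The total time is $O(W+T)+\tO(\eps^{-3})$ for $K=1$, and $O(W+T)+\tO(\eps^{-2})$ for $K=0$.
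\end{theorem}
\begin{proof}
Build $I''$ and apply Lemma~\ref{lem:sandwich} for every $a\in[n]$. This makes $\tO(\eps^{-1.5})$ calls, each of cost $\tO(\eps^{-2})$, and gives a policy and its value for every interval. A dynamic program over the last cell finds the best partition into at most $\min(2^K,n)$ intervals in time $O(n^3)$. The resulting plan has value at least $(1-5\eps)P(I'')$.

Convert the plan by Lemmas~\ref{lem:types} and~\ref{lem:states}. The final value is at least $(1-5\eps)r^2P(I)\ge(1-7\eps)\OPT$, and we rescale $\eps$. Once the queries identify a cell, it remains to find the lowest accepting type $\theta$ of each of its $\tO(1/\eps)$ messages. Binary search does this in time $\tO(\eps^{-2})$.

Apart from the first row and column of $f$, we read only $m$ entries of each table for each of $\tO(1/\eps)$ types. For $K=1$, we need only the intervals $[1,b]$ and $[a,n]$, and we solve each directly. For $K=0$, we need only $[1,n]$.
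\end{proof}

\subsection{A Lower Bound}

Our messaging policy is output as a table indexed by buckets. When it runs, it looks up $\kappa(\omega,\theta)$ for the realized state, and it never reads $u$. The next bound applies to all algorithms whose output does not read $u$. The proof is in Appendix~\ref{app}.

\begin{theorem}\label{thm:probe}
Let $n\ge20$, $W\ge1$ and $\eps=1/(100n)$. There are instances with a known product prior, $W+1$ states, $n$ types, $K=0$ and $\log U=O(W/n+\log(nW))$ on which every algorithm that achieves $\OPT-\eps$ with probability $2/3$ must read more than $Wn/100$ entries of $u$.
\end{theorem}

Taking $W=n$ gives $\Omega(\eps^{-2})$ with $U=\operatorname{poly}(1/\eps)$. So the exponent $2$ is optimal, both for the number of entries read and for computing a messaging policy. Letting $W$ grow rules out every bound of the form $O(W+T)+g(\eps)$.

\section{Beyond Binary Actions}

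Now let the actions be $0,\dots,A-1$. The sender gets $v(a)\in[0,1]$, where $v$ is nondecreasing. The receiver gets $u_R(\omega,s,a)$. We assume that each \emph{marginal} $u_R(\omega,s,a)-u_R(\omega,s,a-1)$ is nondecreasing in $\omega$ and $s$. The prior is affiliated, ties go to the highest action, and a query returns the action taken. The model above is the case $A=2$.

For $a>a'$, apply Lemma~\ref{lem:mono} to $u_R(\cdot,\cdot,a)-u_R(\cdot,\cdot,a')$. It shows that the response to any message is nondecreasing in the type. A query therefore divides the types into intervals. It may create many intervals at once, but only certain sets of boundaries can be obtained together.

\subsection{An Approximation Scheme}

Let $v^*(s)$ be the sender's optimal expected payoff when she knows that the type is $s$.

\begin{lemma}\label{lem:bands}
For $\eps\le1/2$, the types can be divided into $O(\eps^{-1}\log(1/\eps))$ intervals, called \emph{bands}, such that each band has a single policy yielding at least $v^*(t)-5\eps$ from every type $t$ in it.
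\end{lemma}
\begin{proof}
Let the sender refine state $\omega$ to a uniform point $z\in(\omega-1,\omega]$. Each type $s$ then has a density $f_s$ for $z$, and likelihood ratios remain monotone. Write $\Pr_s$ for this law, and $d(s,t)$ for the total variation distance between $f_s$ and $f_t$.

We use the following coupling. Suppose a law $\mathcal D'$ stochastically dominates a law $\mathcal D$. A policy for $\mathcal D$ can be run under $\mathcal D'$ by mapping each state to a lower one with law $\mathcal D$. Each message keeps its probability, and its posterior moves up. So a receiver with prior $\mathcal D'$ and a weakly higher type's utility takes a weakly higher action.

Let $Y(s)$ be the largest $y$ such that some policy gets payoff at least $y$ from type $s$ with probability at least $\eps$. By the coupling, $v^*$ and $Y$ are nondecreasing.

\emph{Step 1: epochs.} Put $s_1=1$. Given $s_e$, choose $\theta_e$ with $\Pr_{s_e}[z>\theta_e]=\eps^2$. Let $s_{e+1}$ be the first type, if there is one, that gives $z>\theta_e$ probability at least $1-\eps$. Epoch $e$ consists of the types from $s_e$ up to, but excluding, $s_{e+1}$.

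Beliefs move only a short distance within an epoch. For $s<t$, write $P=\Pr_s[z>\theta_e]$ and $P'=\Pr_t[z>\theta_e]$. Put $c=(1-P')/(1-P)$ and $c'=P/P'$; both are at most $1$. Monotonicity of $f_t/f_s$ gives $\min(f_s,f_t)\ge cf_s$ above $\theta_e$, and $\min(f_s,f_t)\ge c'f_t$ below it. Hence
\[
1-d(s,t)\ge cP+c'(1-P')\ge cc',\qquad\text{so}\qquad d(s,t)\le\logit P'-\logit P,
\]
where $\logit P=\ln(P/(1-P))$. Within epoch $e$, these probabilities lie in $[\eps^2,1-\eps]$. So along any increasing sequence of types in one epoch, the consecutive distances sum to at most $3\ln(1/\eps)$.

\emph{Step 2: a policy with a narrow range of payoffs.} For $s$ in epoch $e$, let $y^-=Y(s_{e-1})$, or $y^-=0$ if $e=1$. Put $R(s)=Y(s)-y^-$. We construct a policy that gets at least
\begin{equation}\label{eq:robust}
v^*(s)-3\eps-R(s)\,d(s,t)
\end{equation}
from every type $t\ge s$.

Start with an optimal policy for $s$. If $e=1$, keep it. Otherwise put $\theta=\theta_{e-1}$, and divert two kinds of outcomes to a \emph{pool}: all messages whose payoff from $s$ is below $y^-$, and an $\eps$ fraction of every other message. In the pool, send a null message when $z\le\theta$.

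Let $\pi$ be type $s$'s law of $z$, conditional on the pool and on $z>\theta$. The pool contains at least an $\eps$ fraction of every state. So for $z_0\ge\theta$,
\[
\pi(z>z_0)\ge\eps\Pr\nolimits_s[z>z_0\mid z>\theta]\ge\eps\Pr\nolimits_{s_{e-1}}[z>z_0\mid z>\theta]=\Pr\nolimits_{s_{e-1}}[z>z_0]/\eps.
\]
Thus $\pi$ dominates the law of $z$ under $s_{e-1}$ conditioned on any event of probability at least $\eps$. Choose the event on which some policy gets payoff at least $y^-=Y(s_{e-1})$ from $s_{e-1}$. By the coupling, the part of the pool above $\theta$ can be divided into messages that all get payoff at least $y^-$ from $s$.

Credit each message with its payoff from $s$, capped at $Y(s)$, and credit the null message with $y^-$. Let $w(z)\in[y^-,Y(s)]$ be the expected credit at $z$. The optimal policy's payoff exceeds $Y(s)$ with probability less than $\eps$, and diverting the $\eps$ fraction costs at most $\eps$. So $\mathbb E_sw\ge v^*(s)-2\eps$, and therefore $\mathbb E_tw\ge v^*(s)-2\eps-R(s)d(s,t)$. Type $t$ takes at least the action of $s$ on every message. He receives the null message with probability at most $\Pr_t[z\le\theta]\le\eps$. This proves \eqref{eq:robust}.

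\emph{Step 3: bands.} Form the bands greedily. A band that starts at $s$ ends just before the first $t$ with $v^*(t)>v^*(s)+\eps$ or $R(s)d(s,t)>\eps$. By \eqref{eq:robust}, every band has the required policy.

The first condition ends at most $1/\eps$ bands. For the second, let $R_e$ be the largest value of $R$ in epoch $e$. Since $Y$ is nondecreasing, $\sum_eR_e\le2$. By Step 1, the distances from each band start in epoch $e$ to the next band start sum to at most $1+3\ln(1/\eps)$. So the second condition ends at most $2(1+3\ln(1/\eps))/\eps$ bands.
\end{proof}

\begin{theorem}\label{thm:ptas}
For every $K$ and $\eps\le1/2$, policies of utility at least $\OPT-\eps$ can be computed in time $(AT)^{O(\eps^{-1}\log(1/\eps))}$ times a polynomial in the input size. Optimal policies can be computed in time $(AT)^{O(A)}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
\emph{Messaging.} Fix an interval $J$ of types. A \emph{label} is a list of at most $1+1/\eps$ pairs $(t,a)$ with $t\in J$. A message \emph{fits} the label if $a$ is a best response of $t$ for each pair. This is a system of homogeneous linear inequalities. For such a message, credit type $s$ with the largest $v(a)$ over pairs with $t\le s$, or with $0$ if there is none. By monotonicity and the tie-breaking rule, the true payoff is at least the credit.

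Conversely, given any message, record for each multiple of $\eps$ the first type in $J$ whose payoff reaches it, together with that type's action. The message fits this label, and its credits lose at most $\eps$. So a linear program with one message per label finds a policy that is optimal for $J$ up to $\eps\Pr[J]$. Labels with $A$ pairs give the exact optimum.

\emph{Querying.} Call a division of $J$ into at most $c$ intervals \emph{realizable} if some message gives different actions to the two types adjacent to each boundary. The answer to that query identifies the interval containing the type. To test realizability, guess the two actions at each boundary and solve a system of weak and strict linear inequalities. There are at most $A^{2c}$ guesses and $T^c$ divisions.

A dynamic program over pairs $(J,k)$, where $k\le\min(K,T)$ is the number of remaining queries, chooses between messaging at once and using the best realizable division. It takes time $(AT)^{O(c)}$ times a polynomial. With $c=A$ it covers every querying policy, which proves the exact statement.

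For the approximation, take $c=2L$, where $L$ is the bound on the number of bands in Lemma~\ref{lem:bands}. We prune an optimal query tree from the root down. At each node, keep the children that meet at least two bands, and recurse on them. There are fewer than $L$ such children. For each band, the children contained in it are consecutive; merge them into one leaf that uses the band's policy.

The pruned tree uses realizable divisions into fewer than $2L$ intervals. Each type $t$ either gets its old policy or yields at least $v^*(t)-5\eps$. So the dynamic program achieves $\OPT-6\eps$, and we rescale $\eps$.
\end{proof}

\subsection{The Exponent Is Nearly Optimal}

A \emph{gap 2-CSP} has $k$ variables with values in $[n]$ and $h$ constraints, each on two variables. The task is to distinguish satisfiable instances from those in which every assignment satisfies at most half of the constraints. This problem is NP-hard by the PCP and parallel repetition theorems. Bafna, Karthik and Minzer \cite{BKM} prove that, under ETH, there is a constant $C_0$ such that it cannot be solved in time $n^{k/\log^{C_0}k}$, even when $h=O(k)$.

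\begin{theorem}\label{thm:eth}
Let the number of actions be part of the input, and restrict to product priors and $K=1$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm achieves $\OPT-\eps$ in time polynomial in the input size $N$ and $1/\eps$. Under ETH, there is a constant $C$ such that no algorithm achieves it in time $N^{1/(\eps\log^C(1/\eps))}$.
\end{theorem}
\begin{proof}
Take a gap 2-CSP with $h\ge4$. We build pairs of types such that one query separates all the pairs exactly when it encodes a satisfying assignment.

\emph{Tests.} Put $\eta=1/(4(n+1))$. A \emph{test} consists of a convex combination $\ell$ of the coordinates of $z\in\mathbb R^k$ and a finite set $S$. It \emph{passes} if $e-\eta\le\ell(z)<e$ for some $e\in S$. For a constraint $R\subseteq[n]^2$ on variables $j,j'$, create three tests:
\[
(z_j,[n]),\qquad(z_{j'},[n]),\qquad
\Bigl(\frac{nz_j+z_{j'}}{n+1},\ \Bigl\{\frac{nc+c'}{n+1}:(c,c')\in R\Bigr\}\Bigr).
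\]
Distinct pairs $(c,c')$ give values more than $2\eta$ apart. So if all three tests pass, then $(\lceil z_j\rceil,\lceil z_{j'}\rceil)\in R$. Conversely, subtracting $\eta$ from every coordinate of a satisfying assignment passes all the tests. Number them $(\ell_i,S_i)$ for $i\in[3h]$.

\emph{States.} There are states $0,\dots,k$, each of probability $3/(4(k+1))$, and a top state $G$ of probability $1/4$. Put $D=kn$ and
\[
\zeta_j(\omega)=D\cdot\mathbf 1[j\le\omega]-(k-j)n,\qquad\zeta(G)=\zeta(k).
\]
Each $\zeta_j$ is nondecreasing, with values in $[-D,D]$. The convex hull of $\zeta(0),\dots,\zeta(k)$ consists of the $z$ for which $z_j+(k-j)n$ is nonincreasing in $j$ and lies in $[0,D]$. It therefore contains $[0,n]^k$. For a message, let $z$ be the posterior mean of $\zeta$.

\emph{Types and actions.} There are $T=6h$ equally likely types, independent of the state. Pair $i$ consists of the types $2i-1$ and $2i$, with shifts $\beta_{2i-1}=5Di$ and $\beta_{2i}=5Di+\eta$.

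The \emph{ordinary} actions are action $0$, followed in lexicographic order by one action for each $(i,e)$ with $e\in S_i\cup\{2D\}$. Action $(i,e)$ has marginal
\[
\ell_i(\zeta(\omega))-e-5Di+\beta_s.
\]
For a type in pair $i$, the expected marginals are positive for earlier tests and negative for later tests. Within test $i$ they decrease in $e$, and are negative at $e=2D$. So his favorite ordinary action is the last one with nonnegative expected marginal. Types in different pairs therefore have different favorites. The two types in pair $i$ have different favorites exactly when test $i$ passes.

Last comes a \emph{top} action. Its marginal is $Mc_s$ in state $G$ and $-M$ elsewhere, where $c_s=1+s/T$. The sender gets $1$ from the top action and $0$ from the others. Ordinary marginals have magnitude at most $20Dh$, so ordinary utilities differ by at most $\Delta=20ADh$. Set $M=400T\Delta$. All marginals are nondecreasing in $\omega$ and $s$, and the instance has polynomial size.

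If type $s$ takes the top action on a message $x$, then
\begin{equation}\label{eq:top}
\Pr[x]\le(1+c_s)\Pr[x,G].
\end{equation}
So type $s$ yields at most $(1+c_s)/4$. Let $V^*$ be the average of these bounds.

\emph{Part 1: the CSP is satisfiable.} Query a message that avoids $G$ and whose $z$ passes every test. Nobody takes the top action, and the answer reveals the type $s$. Now pool all of $G$ with probability mass $c_s/4-1/(400T)$ from the other states. The expected top marginal is at least $M/(400T)=\Delta$, so type $s$ takes the top action. Hence $\OPT\ge V^*-1/(400T)$.

\emph{Part 2: at most half of the constraints can be satisfied.} Every query fails at least $h/2$ tests. By monotonicity, the top action separates at most one pair. So at least $h/2-1\ge T/24$ pairs are not separated.

The two types $s,s+1$ of such a pair face the same policy. By \eqref{eq:top}, any message $x$ gets a total of at most $2(1+c_s)\Pr[x,G]$ from them, whether both take the top action or only $s+1$ does. Together they yield at most $(1+c_s)/2$, which is $1/(4T)$ less than the sum of their individual bounds. Hence $\OPT\le V^*-1/(96T)$.

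Evaluating a solution of accuracy $\eps=1/(200T)=1/(1200h)$ distinguishes the two cases. This proves the first claim. For the second, $h=O(k)$ and $N=(nk)^{O(1)}\le n^{O(\log k)}$. The assumed algorithm would solve the CSP in time $n^{O(k/\log^{C-1}k)}$, which contradicts \cite{BKM} if $C>C_0+1$.
\end{proof}

\section{Conclusions and Future Research}

With two actions, we have a multiplicative guarantee whose dependence on $\eps$ is optimal for messaging and for input access. With ordered actions, the exponent of the best approximation scheme is $1/\eps$ up to logarithmic factors, assuming ETH.

The main remaining question is whether the querying policy for two actions can be computed in time $O(W+T)+\tO(\eps^{-2})$. Our algorithm solves $\tO(\eps^{-1.5})$ linear programs on one table, and it shares no work between them. It is also open whether Theorem~\ref{thm:ptas} has a multiplicative version.

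\appendix
\section{Technical Appendix}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:probe}]
Put $\gamma=1+1/n$. The types have tail probabilities $Q_j=\Pr[s\ge j]=\gamma^{-2(j-1)}\ge e^{-2}$. State $\omega\in[W]$ has probability $\nu(\omega)=\gamma^{-\omega}/(40W)$, and state $0$ has the remaining probability. Draw independent uniform indices $j_\omega\in[n]$, and set
\[
u(0,j)=-1,\qquad 1+u(\omega,j)=2\gamma^{\omega+\mathbf 1[j=j_\omega]}/Q_j.
\]
This utility is nondecreasing in both arguments, and $U$ is as claimed.

Pool each state $\omega\ge1$ with just enough of state $0$ to make type $j_\omega$ indifferent. This uses mass at most $\gamma e^2/20<\nu(0)$ and yields $\gamma/20$. So $\OPT\ge\gamma/20$.

Conversely, a message $x$ with lowest accepting type $\theta$ yields at most
\[
Q_\theta\sum_{\omega\ge1}x(\omega)\nu(\omega)(1+u(\omega,\theta))=\frac1{20W}\sum_{\omega\ge1}x(\omega)\gamma^{\mathbf 1[\theta=j_\omega]}.
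\]
Let $u^0$ be the table without the indicators. Let $\theta_0(x)$ be the lowest accepting type under $u^0$, or $n+1$ if there is none. Since $u^0(\omega,j)\le u(\omega,j)\le u^0(\omega,j+1)$, we have $\theta\in\{\theta_0-1,\theta_0\}$. Say that $x$ \emph{guesses} these two indices. Let $\psi$ be the average, over $\omega\in[W]$, of the probability that the message sent in state $\omega$ guesses $j_\omega$. The policy yields at most $(1+\psi/n)/20$, so error at most $\eps$ requires $\psi\ge4/5$.

Fix the coins of an algorithm that reads at most $Wn/100$ entries. It reads more than $n/10$ entries in at most $W/10$ rows. Fix a row $\omega$ and the indices of all other rows, and consider the run in which row $\omega$ agrees with $u^0$. The index $j_\omega$ is among that run's first $\lfloor n/10\rfloor$ reads in the row with probability at most $1/10$. The output of that run guesses $j_\omega$ in state $\omega$ with probability at most $2/n$. If $j_\omega$ is not among those reads, and the true run reads at most $n/10$ entries of the row, then the two runs coincide. Hence $\mathbb E\psi\le1/10+1/10+2/n\le3/10$. By Markov's inequality, the algorithm succeeds with probability at most $3/8$.
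\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:np}]
Take a graph on $[n]$, with $n\ge2$ and independence number $\alpha$. Put
\[
\beta=\frac1{8n},\qquad\gamma=\frac1{n^2},\qquad\eta=\frac\gamma{25},\qquad\lambda=\frac{\beta\eta}{8n^2},\qquad\rho_i=1+\frac{\gamma i}4.
\]
The states are $0<1<\dots<n<G$, and the types are $0,\dots,n$. Each type $i\ge1$ has probability $\lambda$, and type $0$ has probability $P_0=1-n\lambda\ge1/2$. Type $i$ has beliefs $p_i(j)=\beta(1+\gamma ij)$ for $j\in[n]$ and $p_i(G)=\rho_i/2$, with the remainder $p_i(0)\ge1/8$ on state $0$. From one type to the next, $p_i(0)$ falls, $p_i(j)$ rises by $\beta\gamma j$, and $p_i(G)$ rises by $\beta\gamma n$. So increasing differences hold.

Let $a_{0j}=0$. For $i\ge1$, let $a_{ij}=1/n+\mathbf 1[j\text{ is adjacent to }i]-\mathbf 1[j=i]$. Set
\[
u(0,i)=-2,\qquad u(j,i)=-\frac{\rho_i(1+\eta a_{ij})}{1+\gamma ij},\qquad u(G,i)=2\beta.
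\]
The quantity $(1+\gamma ij)/\rho_i$ grows by a factor of at least $1+\gamma/5$ with each step in $i$, and with each step in $j$ when $i\ge1$. The factors $1+\eta a_{ij}$ differ by a ratio of at most $1+5\eta=1+\gamma/5$. Also $u(j,0)=-1$. So Assumption~\ref{as:u} holds. Moreover, $|u|\ge1/3$ outside state $G$.

Write $X=\sum_{j\in[n]}x(j)$. Type $i$ accepts $x$ exactly when
\begin{equation}\label{eq:acc}
x(G)-X-\eta\sum_ja_{ij}x(j)\ge\frac{2p_i(0)x(0)}{\beta\rho_i}.
\end{equation}
Take $x(G)=1$, $x(j)=1/\alpha$ on a maximum independent set, and $x=0$ elsewhere. Type $0$ and all members of the set accept. So $\OPT\ge P_0(1/2+\beta)+\lambda\alpha/2$.

For an upper bound, consider any message. By \eqref{eq:acc}, type $0$ contributes at most
\[
P_0\bigl((1/2+\beta)x(G)-\beta\,(x(G)-X)^+/2\bigr).
\]
An accepting type $i\ge1$ contributes at most $\lambda(p_i(G)+3\beta\rho_i)x(G)\le\lambda x(G)$. If the accepting types $i\ge1$ form an independent set, the total is at most $(P_0(1/2+\beta)+\lambda\alpha)x(G)$.

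Otherwise, add \eqref{eq:acc} for two adjacent accepting types $i,i'$. Since $a_{ij}+a_{i'j}\ge2/n$, we get $x(G)-X\ge\eta X/n$, and hence $x(G)-X\ge\eta x(G)/(2n)$. Type $0$'s contribution then drops by at least $n\lambda x(G)$, so the same bound on the total holds.

Summing over messages gives $\OPT\le P_0(1/2+\beta)+\lambda\alpha$. A policy with additive error $\lambda/4=1/\operatorname{poly}(n)$ would therefore determine $\alpha$ within a factor of $4$, which is NP-hard \cite{Z}.
\end{proof}

\end{document}
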